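\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\irr}{\mathrm{Irr}}
\newcommand{\ibr}{\mathrm{IBr}}
\newcommand{\ind}{\mathrm{Ind}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\gal}{\mathrm{Gal}}
\newcommand{\bl}{\mathrm{bl}}
\newcommand{\df}{\mathrm{def}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\title{$Sp_{2n}(2^a)$ is ``Good'' for the Galois Refinements of the Alperin--McKay, Alperin Weight, and Dade Conjectures}
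\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schaeffer Fry verified the inductive conditions for the McKay and Alperin weight conjectures, and for their blockwise versions, for $Sp_4(2^a)$ and $Sp_6(2^a)$. We verify three stronger conditions in every rank. For all odd primes, the groups $Sp_{2n}(2^a)$ with $n\geq2$, other than $Sp_4(2)$ and $Sp_6(2)$, satisfy the inductive Alperin--McKay--Navarro condition, the inductive blockwise Navarro--Alperin weight condition, and a Galois-equivariant form of the inductive condition for Dade's conjecture.

\textit{Keywords:} Local-global conjectures, Galois automorphisms, Symplectic groups, Alperin--McKay conjecture, Alperin weight conjecture, Dade's conjecture
\end{abstract}

\section{Introduction: The Conjectures and Their Refinements}

The local-global conjectures predict that the characters in an $\ell$-block $B$ of a finite group can be counted inside normalizers of $\ell$-subgroups. The Alperin--McKay conjecture compares the height-zero characters of $B$ with those of its Brauer correspondent. The blockwise Alperin weight conjecture compares the irreducible Brauer characters of $B$ with its weights. Dade's conjecture \cite{Da94} counts the characters of each defect by an alternating sum over chains of $\ell$-subgroups. Navarro \cite{Na} proposed that such counts should also respect the Galois group $\cH$ of the cyclotomic extensions of $\Q_\ell$.

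These conjectures have been reduced to showing that every finite simple group is ``good'', that is, satisfies a suitable inductive condition \cite{IMN,NT,Sp13a,Sp13b,Sp17}. The Galois refinement of the McKay conjecture was reduced in \cite{NSV}. The blockwise Galois refinements were reduced recently, by Chen \cite{Ch} for the Alperin--McKay conjecture and by Feng, Fu, and Zhou \cite{FFZ} for the weight conjecture.

In \cite{SF}, Schaeffer Fry used explicit character tables to verify the conditions of \cite{IMN,NT,Sp13a,Sp13b} for $Sp_4(2^a)$ and $Sp_6(2^a)$. Much more is now known about those four conditions. The McKay conjecture is a theorem \cite{CS}, as is the Alperin--McKay conjecture for $\ell=2$ \cite{Ru25}, and the inductive Alperin--McKay condition in types $B$ and $C$ is treated in \cite{CSS,BrR}. The inductive blockwise weight condition holds for all simple symplectic groups (see \cite{Li,FLZ,Zh}), and a proof of the numerical blockwise weight conjecture has been announced in \cite{OA}.

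Less is known about the stronger conditions. The block-free condition of \cite{NSV}, which concerns characters of $\ell'$-degree, is studied for groups of Lie type in \cite{RSST}, and for type $C$ it is the subject of \cite{Ru26}. The condition of \cite{Ch} is checked there for some sporadic groups and for Suzuki and small Ree groups in defining characteristic. That of \cite{FFZ} is checked there in defining characteristic and for certain groups with cyclic Sylow subgroups. The study of the inductive condition for Dade's conjecture in cross characteristic was begun by Rossi \cite{Ro1,Ro2}. To our knowledge, none of these last three conditions has been established, at all non-defining primes, for a family of groups of Lie type of unbounded rank. We prove the following.

\begin{theorem}\label{thm:main}
Let $G=Sp_{2n}(q)$ with $q=2^a$, $n\geq2$, and $(n,q)\neq(2,2),(3,2)$. For every odd prime $\ell$, the group $G$ satisfies
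\begin{itemize}
\item[(a)] the inductive Alperin--McKay--Navarro condition of \cite{Ch};
\item[(b)] the inductive blockwise Navarro--Alperin weight condition of \cite{FFZ};
\item[(c)] the inductive condition for Dade's conjecture \cite[Definition 6.7]{Sp17}. Moreover, the bijections can be chosen compatible with the action of $\cH$ on the characters and on their extensions (see Theorem \ref{thm:dade}).
\end{itemize}
\end{theorem}

Forgetting $\cH$ in (a) and (b) gives the four conditions considered in \cite{SF}. The groups $Sp_4(2)'$ and $Sp_6(2)$, which are included in \cite{SF}, have exceptional Schur multipliers, and we do not treat their covering groups. Nor do we treat the defining prime $\ell=2$, for which (b) is proved in \cite{FFZ}.

Our bijections are the natural ones. They come from generalized Harish-Chandra theory \cite{FS82,FS89,BMM} and from the classification of weights in \cite{AF,An}. The cancellation of chains in (c) follows the strategy of Rossi \cite{Ro1,Ro2}, which goes back to Brou\'e, Fong, and Srinivasan. The difficulty is to extend characters to field automorphisms so that the Galois action and the blocks match simultaneously. We do this by parity arguments. An odd multiplicity transports extensions from one character to another, and we show that every character is linked in this way to a unipotent character, through the scalar product over unipotent elements. A second sequence of odd multiplicities then locates the block of the extension.

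\section{Preliminaries and Notation}\label{sec:prelim}

Throughout, $\ell$ is an odd prime. Characters take values in a fixed large cyclotomic field. We fix a prime ideal above $\ell$ and let $\cH$ be its decomposition group, so that the $\cH$-fixed numbers are those in $\Q_\ell$. We write $\bl(\chi)$ and $\df(\chi)$ for the block and the defect of $\chi$. For an abelian group $E$ we write $E=E_2\times E_{2'}$.

Suppose that $\wt\theta$ extends an irreducible ordinary or Brauer character $\theta$ from $X\lhd Y$ to $Y$. If $\alpha$ consists of a group automorphism and a Galois automorphism and fixes $\theta$, we define a linear character $[\wt\theta,\alpha]$ of $Y/X$ by $\wt\theta^\alpha=[\wt\theta,\alpha]\wt\theta$.

\subsection{Matched Pairs}

Let $\wh X=X\rtimes E$ with $E$ abelian. A \emph{local pair} is a pair $o=(\sigma,\theta)$, where $\sigma$ is an $\ell$-subgroup $Z$ of $X$, or a chain of abelian $\ell$-subgroups with largest term $Z$, and $\theta\in\irr(X_\sigma)\cup\ibr(X_\sigma)$. It \emph{belongs to} the block $\bl(\theta)^X$. Characters of $X$ are the local pairs with $Z=1$.

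Let either $Y=\wh X_o$ or $C_X(Z)\leq Y\leq C_{\wh X}(Z)$. Let $\wt\theta$ be a character of $Y$ extending an irreducible character $\theta$ of $Y\cap X$. For an $X$-conjugacy class $\cK\subseteq XY$, the sum of the elements of $\cK\cap C_{\wh X}(Z)$ acts as a scalar in a representation affording $\wt\theta$. Write $\lambda_{\wt\theta}(\cK)\in\overline\F_\ell$ for the reduction of this scalar. If $Z\leq Y$, one may equally sum over $\cK\cap Y$. By the Brauer homomorphism, $\lambda_{\wt\theta}$ is an algebra homomorphism on the span of the $X$-class sums. The next lemma is essentially due to Dade \cite{Da73}.

\begin{lemma}\label{lem:dade}
For each block $B$ of $X$ there is a subgroup $E[B]\leq E$ with the following properties, for all $\wt\theta$ as above with $\bl(\theta)^X=B$.
\begin{enumerate}
\item Each element of $E[B]$ lifts to an element of $C_{\wh X}(Z)$ fixing every character in $\bl(\theta)$.
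\item $\lambda_{\wt\theta}$ is nonzero on a coset $Xx\subseteq XY$, $x\in E$, if and only if $x\in E[B]$.
\item For a second such character $\wt\theta'$ we have $\lambda_{\wt\theta'}=\delta(x)\lambda_{\wt\theta}$ on $Xx$, where $\delta$ is a homomorphism to $\overline\F_\ell^\times$ from the part of $E[B]$ over which both are defined.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $E[B]$ consist of those $x$ for which some combination $z$ of class sums in $Xx$ becomes invertible after multiplication by the block idempotent of $B$. Equivalently, the central character of $B$ is nonzero on $z^{|x|}$. This gives (2). The Brauer image of $z$ is supported on one coset of $C_X(Z)$, commutes with $Y\cap X$, and is invertible on $\bl(\theta)$. Lifting it to characteristic zero gives (1). If $z'$ is supported on the same coset as $z$, then $z'z^{|x|-1}\in Z(\overline\F_\ell X)$, where the two homomorphisms agree. This gives (3).
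\end{proof}

We call $\delta$ the \emph{discrepancy}.

\begin{definition}\label{def:matched}
Local pairs $o=(\sigma,\theta)$ and $o'=(\sigma',\theta')$ are \emph{matched} if $X(\wh X\times\cH)_o=X(\wh X\times\cH)_{o'}$ and there are extensions $\wt\theta$, $\wt\theta'$ to $\wh X_o$, $\wh X_{o'}$ such that
\[\lambda_{\wt\theta}=\lambda_{\wt\theta'}\qquad\text{and}\qquad[\wt\theta,\alpha]=[\wt\theta',\alpha']\]
whenever $\alpha\in(\wh X\times\cH)_o$ and $\alpha'\in(\wh X\times\cH)_{o'}$ agree modulo $X$.
\end{definition}

The group $G$ of Theorem \ref{thm:main} is simple with trivial Schur multiplier, and $\aut(G)=G\rtimes E$ with $E$ cyclic. Each condition in the theorem asks for an equivariant bijection under which corresponding character triples, or $\cH$-triples, satisfy a block relation. Matched pairs, for $\wh X=\aut(G)$, satisfy these relations. Indeed, take representations affording $\wt\theta$ and $\wt\theta'$ and pull them back along $G\rtimes\aut(G)\to\aut(G)$. Their factor sets are trivial, and they are trivial on the centralizer of $G$. The second equation says that their comparison functions agree. The first says that corresponding characters of intermediate groups lie in blocks with the same induced block. So our task is to find equivariant bijections under which corresponding pairs are matched.

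\subsection{Odd Multiplicities}

We call a unit of the localization $\Z_{(2)}$ \emph{odd}. Let $1_2$ and $1_{\ell'}$ be the characteristic functions of the $2$-elements and the $\ell$-regular elements of a finite group. By Brauer's characterization of characters, both are $\Z_{(2)}$-combinations of characters. The following is a variant of the classical construction of extensions by determinants.

\begin{lemma}\label{lem:parity}
Let $X\lhd Y$ with $C=Y/X$ an abelian $2$-group, and let $\theta\in\irr(X)\cup\ibr(X)$ be $Y$-invariant. Let $\Xi$ be a $\Z_{(2)}$-combination of (Brauer) characters of $Y$ such that $\theta$ has odd multiplicity in $\Xi|_X$. Then $\theta$ has an extension $\theta_\Xi$ to $Y$ with the following properties.
\begin{enumerate}
\item If $\alpha$ fixes $\theta$ and $\Xi^\alpha=\beta\Xi$ with $\beta\in\irr(C)$, then $[\theta_\Xi,\alpha]=\beta$.
\item If $X\leq J\leq Y$ and only one extension of $\theta$ occurs in $\Xi|_J$, then it is $\theta_\Xi|_J$.
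\end{enumerate}
\end{lemma}
\begin{proof}
Some constituent of $\Xi$ restricts to an odd multiple of $\theta$. The multiple divides $|C|$, so $\theta$ extends. Given an extension $\wt\theta$, the part of $\Xi$ over $\theta$ is $\wt\theta\sum m_\beta\beta$, where $m=\sum m_\beta$ is odd. Replacing $\wt\theta$ by $\wt\theta\beta_0$ multiplies $\prod\beta^{m_\beta}$ by $\beta_0^{-m}$. So exactly one extension $\theta_\Xi$ makes this product trivial. Both statements follow from uniqueness.
\end{proof}

\begin{lemma}\label{lem:fixed}
Let a $2$-group permute the rows and columns of an invertible matrix over $\Z_{(2)}$, preserving the matrix. Then the submatrix on the fixed rows and columns is invertible.
\end{lemma}
\begin{proof}
In the products of the matrix with its inverse, the nontrivial orbits contribute even amounts to the entries in fixed positions.
\end{proof}

We also use \emph{tensor induction}. Let $N\lhd\wh N$, and let $\nu\mapsto\wt\nu$ be an $\wh N$-equivariant choice of extensions of characters of $N$ to their stabilizers. Then $\nu_1\otimes\dots\otimes\nu_u$ has a canonical extension to its stabilizer in $\wh N\wr S_u$. Its value at an element is the product, over the cycles of the permutation, of the values of the $\wt\nu_i$ at the cycle products. The construction commutes with all group and Galois automorphisms for which $\nu\mapsto\wt\nu$ is equivariant.

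\section{Local Subgroups and Blocks of $Sp_{2n}(2^a)$}\label{sec:local}

Let $q=2^a$, and let $F_0$ square matrix entries. Let $e$ be the order of $q^2$ modulo $\ell$, put $Q=q^e$, and define $\epsilon=\pm1$ by $Q\equiv\epsilon\pmod\ell$. If $\epsilon=1$, then $e$ is odd. Put $Q_b=Q^{\ell^b}$, and let $Z_b$ be the Sylow $\ell$-subgroup of the scalars in $GL_m^\epsilon(Q_b)$, where $GL^-=GU$.

\subsection{Levi Subgroups and Their Normalizers}

The group $GL_m^\epsilon(Q_b)$ acts on a symplectic $\F_q$-space $V$ of dimension $2em\ell^b$, as follows.
\begin{itemize}
\item If $\epsilon=1$, let $V=\F_{Q_b}^m\oplus\F_{Q_b}^m$ with the trace of the form $u\cdot v'+u'\cdot v$. Put $\Sigma_b=\gal(\F_{Q_b}/\F_2)\times\langle\tau\rangle$, where $\tau$ swaps the summands.
\item If $\epsilon=-1$, let $V=\F_{Q_b^2}^m$ with the trace of the standard Hermitian form, which is alternating as $q$ is even. Put $\Sigma_b=\gal(\F_{Q_b^2}/\F_2)$, and let $\tau$ be its involution.
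\end{itemize}
In both cases $\Sigma_b$ consists of semilinear isometries, and $\tau$ induces the inverse-transpose map. The kernel $\Sigma_b^\circ$ of $\Sigma_b\to\gal(\F_q/\F_2)$ is cyclic of order $2e\ell^b$ and acts faithfully on $Z_b$. Considering the action on the algebra spanned by $Z_b$, we see that the normalizer of $Z_b$ in $Sp(V)\rtimes\langle F_0\rangle$ is $GL_m^\epsilon(Q_b)\rtimes\Sigma_b$. Let $\omega$ be the linear character of $\Sigma_b$ lifting its action on $\Omega_1(Z_b)$. Its order divides $\ell-1$, so it is $\cH$-fixed.

From now on, $X$ is either $Sp_{2n}(q)$, $n\geq0$, with $E=\gal(\F_q/\F_2)=\langle F_0\rangle$, or $GL_k^\epsilon(Q)$ with $E=\Sigma_0$. An \emph{$e$-split} subgroup of $X$ is a Levi subgroup
\[M=X'\times\prod_kGL_k^\epsilon(Q)^{u_k}\]
given by an orthogonal decomposition of $V$. Here $X'$ is symplectic, and is absent when $X$ is linear or unitary. The centralizer of any elementary abelian $\ell$-subgroup is $e$-split. We have $M=C_X(Z_M)$ for $Z_M=\Omega_1(Z(M)_\ell)$, and
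\begin{equation}\label{eq:norm}
N_X(M)=X'\times\prod_kN_k\wr S_{u_k},\qquad N_{\wh X}(M)\leq\wh X'\times\prod_k\wh N_k\wr S_{u_k}.
\end{equation}
Here $\wh N_k=GL_k^\epsilon(Q)\rtimes\Sigma_0$, and $N_k$ is $GL_k^\epsilon(Q)\rtimes\Sigma_0^\circ$ if $X$ is symplectic and $GL_k^\epsilon(Q)$ otherwise.

\subsection{Characters and Blocks}\label{sec:blocks}

We refer to \cite{GM} for Deligne--Lusztig theory, and identify $X$ with its dual. Lusztig induction in our groups does not depend on the parabolic subgroup \cite{BM}. Since $q$ is even, the centralizer $L$ of a semisimple element $s$ is a Levi subgroup. So each $\chi\in\irr(X)$ is of the form $\pm R_L^X(\hat s\rho)$ with $\rho$ unipotent and $\hat s$ linear. We call $\chi$ \emph{basic} if $s$ has order prime to $\ell$.

Let $\Gamma$ run over the orbits on $\overline\F_2^\times$ of the group of power maps $\langle q,-1\rangle$ if $X$ is symplectic, and $\langle\epsilon Q\rangle$ otherwise. Then $L=\prod_\Gamma L_\Gamma$. If $X$ is symplectic, so is $L_{\{1\}}$, and we put $e_{\{1\}}=2e$. In all other cases $L_\Gamma=GL_m(q_\Gamma)$, where $q_\Gamma=\pm q^f$ generates the stabilizer of a point of $\Gamma$ and $GL_m(-y)$ means $GU_m(y)$. We then let $e_\Gamma$ be the order of $q_\Gamma$ modulo $\ell$. Let $k_\Gamma$ be the size of an $\langle\epsilon Q\rangle$-orbit $\Delta\subseteq\Gamma$. In the symplectic case, $\Sigma_0^\circ$ permutes these $\Delta$ transitively with stabilizer of order $e_\Gamma$.

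Thus $\chi$ is labeled by a family $(\pi_\Gamma)$ of partitions, with a symbol for the symplectic factor. Unipotent characters of the $L_\Gamma$ are rational and fixed by field and graph automorphisms. So $E$ and the Galois group act on labels only by permuting the $\Gamma$ through power maps.

Each $\pi_\Gamma$ is determined by its $e_\Gamma$-core and its quotient $(\pi_\Gamma^j)_{0\leq j<e_\Gamma}$, of total size $w_\Gamma$. For the symbol one removes $e$-hooks if $\epsilon=1$ and $e$-cohooks if $\epsilon=-1$. Writing $\chi^\pi$ for characters of symmetric groups, the hook formulas \cite{Ol} give
\begin{equation}\label{eq:defect}
\df(\chi)=\sum_\Gamma\Big(w_\Gamma a_\Gamma+\sum_j\df(\chi^{\pi_\Gamma^j})\Big),\qquad\ell^{a_\Gamma}=\big((\epsilon Q)^{k_\Gamma}-1\big)_\ell.
\end{equation}
For $\Delta$ of size $k$, let $\mu_\Delta\in\irr(GL_k^\epsilon(Q))$ have label $\pi_\Delta=(1)$. We call a character of an $e$-split subgroup \emph{$e$-cuspidal} if it is a product of a defect-zero character $\kappa$ of $X'$ and characters $\mu_\Delta$. The \emph{cuspidal pair} of $\chi$ is
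\[M=X'\times\prod_\Gamma GL_{k_\Gamma}^\epsilon(Q)^{w_\Gamma},\qquad\mu=\kappa\otimes\bigotimes_\Gamma\mu_\Delta^{\otimes w_\Gamma}\quad(\Delta\subseteq\Gamma),\]
where $\kappa$ is labeled by the cores. Then $\chi$ occurs in $R_M^X\mu$.

We use the following description of the blocks, due to Fong and Srinivasan \cite{FS82,FS89}. For symplectic groups with $q$ even, it follows from \cite{CE94,CE99} and the Jordan decomposition \cite{BR}.

Two characters lie in the same block if and only if they have the same cores and the $\ell'$-parts of their semisimple labels are conjugate. Let $(M,\mu)$ be the cuspidal pair of a basic character in a block $B$, and write $k_\Gamma=m_\Gamma\ell^{b_\Gamma}$ with $\ell\nmid m_\Gamma$. In each factor $GL_{k_\Gamma}^\epsilon(Q)$ of $M$ take the cyclic group $Z_{b_\Gamma}\leq GL_{m_\Gamma}^\epsilon(Q_{b_\Gamma})$. We call these groups the \emph{coordinates} of their product $T=\prod_\Gamma T_\Gamma$. Put
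\[\mu_B=\kappa\otimes\bigotimes_\Gamma(\mu'_\Gamma)^{\otimes w_\Gamma},\quad\text{a character of}\quad C_X(T)=X'\times\prod_\Gamma GL_{m_\Gamma}^\epsilon(Q_{b_\Gamma})^{w_\Gamma},\]
where $\mu'_\Gamma$ is labeled by one $\langle\epsilon Q_{b_\Gamma}\rangle$-orbit in $\Gamma$. The \emph{base pair} $(T,\mu_B)$ is determined by $B$ up to conjugacy, and $\bl(\mu_B)^X=B$. A Sylow $\ell$-subgroup of $T\rtimes\prod S_{w_\Gamma}$ is a defect group of $B$. Finally, by \cite{GH} the restrictions of the basic characters of $B$ to $\ell$-regular elements form a basis of $\Z\ibr(B)$.

\subsection{Radical Subgroups}\label{sec:radical}

For $g\geq0$ and $\mathbf c=(c_1,\dots,c_h)$, put $d=g+\sum c_i$. The \emph{basic subgroup} $R_{m,b,g,\mathbf c}$ is the monomial group
\[(Z_b\circ\ell_+^{1+2g})\wr C_\ell^{c_1}\wr\dots\wr C_\ell^{c_h}\leq GL_{\ell^d}^\epsilon(Q_b),\]
acting with multiplicity $m$. By \cite{AF,An}, radical subgroups of $GL_k^\epsilon(Q)$ are products of basic subgroups, and basic subgroups with different parameters are not conjugate. Moreover, the normalizer of the monomial group, modulo itself and the scalars, is $K=Sp_{2g}(\ell)\times\prod GL_{c_i}(\ell)$.

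Let $R$ be a radical subgroup of $G=Sp_{2n}(q)$. It is radical in the $e$-split subgroup $C_G(\Omega_1(Z(R)))$, which $N_G(R)$ normalizes, and its component in the symplectic factor is trivial. So $R=\prod R_i^{u_i}$ with distinct basic subgroups $R_i$. The normalizer of $R$ permutes the supports of the factors, so it has the form \eqref{eq:norm}, with
\[\wh N_i/R_i=\big(GL_m^\epsilon(Q_b)/Z_b\times K\big)\rtimes\Sigma_b,\]
and with $\Sigma_b^\circ$ in place of $\Sigma_b$ for $N_i/R_i$. Here $K$ is represented by the normalizing elements of $GL_{\ell^d}^\epsilon(Q_b)$ with determinant in $Z_b$. The group $\Sigma_b$ fixes permutation matrices and raises diagonal matrices to powers. So it normalizes $R_i$, centralizes the factors $GL_{c_i}(\ell)$, and acts on $Sp_{2g}(\ell)$ by similitudes through $\omega$.

\section{Extending Characters to Automorphisms}\label{sec:ext}

\subsection{The Galois Action}

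In this subsection we also allow $X=GL_m^\epsilon(Q_b)$ with $E=\Sigma_b$. Let $\mathcal U(X)$ be the $\Z_{(2)}$-span of the unipotent characters, and let $\Theta_X(\xi)$ be the unipotent part of $1_2\xi$.

\begin{lemma}\label{lem:theta}
$\Theta_X$ is an automorphism of $\mathcal U(X)$.
\end{lemma}
\begin{proof}
It preserves $\mathcal U(X)$, so it suffices to show that its eigenvalues are reciprocals of odd integers. We prove this by induction for $X$ and all its Levi subgroups. By the character formula, $R_L^X$ commutes with multiplication by $1_2$, so $\Theta_XR_L^X=R_L^X\Theta_L$. This deals with the span of the images of the $R_L^X$ for proper Levi subgroups $L$, split or not.

Let $\xi$ be a combination of unipotent characters orthogonal to that span, so that ${}^*\!R_L^X\xi=0$ for all such $L$. If $su$ is a Jordan decomposition with $s$ noncentral, then $L=C_X(s)$ is a proper Levi subgroup and $\xi(su)={}^*\!R_L^X\xi(su)=0$. Unipotent characters are trivial on $Z(X)$, so $\Theta_X\xi=\xi/|Z(X)|$.
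\end{proof}

\begin{lemma}\label{lem:odd}
Let $Y$ be a general linear, unitary, or symplectic group in characteristic $2$, and let $\rho$ be a unipotent character of a Levi subgroup $L$. If $Y$ is symplectic, assume that the unitary factors of $L$ occur in isomorphic pairs on which $\rho$ has equal labels. Then $R_L^Y\rho$ has a constituent of odd multiplicity. In the symplectic case, the symbols of all such constituents have the same defect as the symbol of $\rho$.
\end{lemma}
\begin{proof}
For linear and unitary groups, identify unipotent characters, up to sign, with Schur functions. Then $R_L^Y\rho$ is, up to sign, a product of functions $s_\pi(x_1^f,x_2^f,\dots)$, which is nonzero modulo $2$.

Let $Y=Sp_{2n}(q)$. A pair of factors $GU_m(q^f)$ lies in a Levi factor $GU_{2m}(q^f)$. Since $s_\pi^2\equiv s_\pi(x_1^2,x_2^2,\dots)$, modulo $2$ we may replace the pair by $GL_m(q^{2f})$. Hence $R_L^Y\rho$ is congruent to the Harish-Chandra induction of $\rho_0\otimes\eta$ from $Sp_{2n'}(q)\times GL_{n-n'}(q)$, where $\rho_0$ is the symplectic component of $\rho$ and $\eta\not\equiv0$. This stays in one Harish-Chandra series, and corresponds to induction from $W(B_j)\times S_{n-n'}$ to $W(B_{j+n-n'})$. That is, a product $s_\pi(x)s_{\pi'}(y)$ is multiplied by $\eta(x,y)$, and the result is nonzero modulo $2$.
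\end{proof}

If $\epsilon=-1$, put $\cG=\cH$. If $\epsilon=1$, let $\cG$ consist of the Galois automorphisms fixing $\sqrt q$. It contains $\cH$ because $q$ has odd order modulo $\ell$.

Suppose that $X$ is symplectic and $\epsilon=1$. The defect $2t+1$ of the symbol of $\chi$ then depends only on $B=\bl(\chi)$. Fix an extension $\wt\rho_t$, to $E_2$, of the cuspidal unipotent character $\rho_t$ of $Sp_{2t(t+1)}(q)$. For $\alpha\in E\times\cG$ put $\zeta_B(\alpha)=[\wt\rho_t,\alpha]$, viewed as a character of $E$. In all other cases put $\zeta_B(\alpha)=1$. We also write $\zeta_\chi=\zeta_B$.

Extensions of unipotent characters are studied in \cite{DuM,RSST}. We prove the statement we need.

\begin{lemma}\label{lem:unip}
Each unipotent character $\rho$ of $X$ has an extension $\wt\rho$ to $X\rtimes E_2$ with $[\wt\rho,\alpha]=\zeta_\rho(\alpha)$ for all $\alpha\in E\times\cG$.
\end{lemma}
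\begin{proof}
Let $X=GL_m(Q_b)$. The permutation module on flags carries actions of $F_0$ and of the graph automorphism $\tau'=w_0\tau$. Here $F_0$ centralizes the Hecke algebra, and $\tau'$ acts on it as conjugation by $T_{w_0}$. On the $\rho$-component, $T_{w_0}^2$ is a scalar $Q_b^{\,j}$. So $F_0$ and the involution $Q_b^{-j/2}\tau'T_{w_0}$ define an extension of $\rho$ to $\wh X$ over $\Q(\sqrt q)$.

In the other cases $E$ is cyclic, so it fixes all extensions of $\rho$. A noncuspidal unipotent character of $Sp_{2n}(q)$ occurs once in the Harish-Chandra induction of some $\rho'\otimes1$ from $Sp_{2n-2}(q)\times GL_1(q)$. We apply Lemma \ref{lem:parity} to the character induced from $\wt\rho'$ and use induction on $n$. This finishes the case $\epsilon=1$.

It remains to treat $\epsilon=-1$, with $\rho=\rho_t$ or $X$ unitary. Then $\rho$ has multiplicity $\pm1$ in $\sum(-1)^iH_c^i(X_w,\Q_\ell)$ for some Deligne--Lusztig variety $X_w$. By the Murnaghan--Nakayama rules, one takes the negative cycle type $(2,4,\dots,2t)$, or the type given by the diagonal hooks of the partition. Let $k=|E_2|$ and $f=F_0^{|E|/k}$, which acts on $X_w$. By \cite{Lu76,Lu78,As}, the eigenvalues of $f^k$ on the cohomology have the form $\pm q^j$ in the symplectic case and $(-Q_b)^j$ in the unitary case.

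For an extension $\wt\rho$, let $D(\wt\rho)$ be the determinant of $f$ on the virtual space $\sum(-1)^i\mathrm{Hom}_X(\wt\rho,H_c^i)$. It determines $\wt\rho$, since the virtual dimension is $\pm1$, and it is equivariant for $\gal(\overline\Q_\ell/\Q_\ell)$. As $\omega(\tau)=-1$, the number $(2ea)_2$ divides $\ell-1$. In the symplectic case, $D(\wt\rho)$ is a rational number times a $2k$-th root of unity, and $2k\mid\ell-1$. In the unitary case, $D(\wt\rho)^k\equiv1\pmod\ell$ is rational and $k\mid\ell-1$. In both cases $D(\wt\rho)\in\Q_\ell$, so $\wt\rho$ is $\cH$-fixed.
\end{proof}

For symplectic $X$, read $\tau$ as the identity. Every $\chi\in\irr(X)\cup\ibr(X)$ then satisfies $\overline\chi=\chi^\tau$. The number of its extensions to the cyclic group $(E_\chi)_{2'}$ is odd, and exactly one of them satisfies the same equation. We call it the \emph{self-dual} extension. By uniqueness, it is fixed by every $\alpha\in E\times\cH$ fixing $\chi$, and by $(E\times\cG)_\chi$ if $\chi$ is ordinary.

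\begin{proposition}\label{prop:Lambda}
Each $\chi\in\irr(X)$ has an extension $\Lambda(\chi)$ to $X\rtimes E_\chi$ which is self-dual on $(E_\chi)_{2'}$ and satisfies $[\Lambda(\chi),\alpha]=\zeta_\chi(\alpha)$ for all $\alpha\in(E\times\cG)_\chi$.
\end{proposition}
\begin{proof}
Extensions to the $2$-part and the odd part of $E_\chi$ combine uniquely. So we need only treat $C=(E_\chi)_2$, and may assume $C\neq1$. Write $\chi=\pm R_L^X(\hat s\rho)$.

If $X$ is symplectic, the involution of $C$ permutes the $\Gamma$ by the power map $q_0=\sqrt q$ and preserves the labels. If it fixes $\Gamma\neq\{1\}$, the stabilizer in $\langle q_0,-1\rangle$ of a point of $\Gamma$ is generated by $\pm q_0^f$ with $f$ odd. Then $q_\Gamma=q^f>0$. So the unitary factors of $L$ are swapped in pairs, and Lemma \ref{lem:odd} applies.

We have $1_2\chi=\pm1_2R_L^X\rho$. By Lemmas \ref{lem:theta} and \ref{lem:odd}, there is a unipotent $\rho'$ with $\langle1_2\chi,\rho'\rangle$ odd. Hence $\langle1_2\rho'',\rho'\rangle$ is odd for some $\rho''$ of odd multiplicity in $R_L^X\rho$, and $\zeta_{\rho''}=\zeta_\chi$. Take $\wt\rho''$ from Lemma \ref{lem:unip}. Apply Lemma \ref{lem:parity} with $\Xi=1_2\wt\rho''$ to obtain $\wt\rho'$, and then with $\Xi=1_2\wt\rho'$ to extend $\chi$.
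\end{proof}

For linear and unitary groups $\zeta_\chi=1$, so we may and do choose $\Lambda$ to be $E\times\cG$-equivariant.

\subsection{The Blocks of the Extensions}

Let $B$ be a block of $X$ with base pair $(T,\mu_B)$. Applying $\Lambda$ to each factor and using tensor induction, we extend $\mu_B$ to a character $\Lambda(\mu_B)$ of its stabilizer in $N_{\wh X}(T)$. Let $\lambda^B$ be the function $\lambda$ of the restriction of $\Lambda(\mu_B)$ to $C_{\wh X}(T)_{\mu_B}$, taken to be zero on cosets outside $E[B]$.

\begin{definition}
A local pair $o=(\sigma,\theta)$ belonging to $B$ is \emph{standard} if $\theta$ has an extension $\wt\theta$ to $\wh X_o$, also called standard, with $\lambda_{\wt\theta}=\lambda^B$ and $[\wt\theta,\alpha]=\zeta_B(\alpha)$ for all $\alpha\in(\wh X\times\cH)_o$.
\end{definition}

Two standard pairs belonging to $B$ whose stabilizers agree modulo $X$ are matched.

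\begin{lemma}\label{lem:descent}
Let $\epsilon=1$ and $\chi\in\irr(B)$. Let $x\in N_{\wh X}(T)$ be a $2$-element fixing $\chi$ and $\mu_B$. Assume that $r=x^2$ centralizes $T$ and that $x$ swaps no two coordinates of the same $T_\Gamma$. Then $\lambda_{\Lambda(\chi)}=\lambda^B$ on $Xr$.
\end{lemma}
\begin{proof}
We may assume that $r$ maps to a nontrivial element of $E[B]$. Let $k\geq4$ be the order of $x$ modulo $X$, so that $x^k\in C_X(T)$. Let $\iota\in\cG$ fix the roots of unity of odd order and invert those of $2$-power order. It fixes every character of every Levi subgroup of $X$. For $M\geq C_X(T)$, call an extension $\wt\psi$ of $\psi\in\irr(M)$ to $M\langle x\rangle$ \emph{real} if $[\wt\psi,\iota]=\zeta_B(\iota)$.

The extensions given by $\Lambda(\chi)$ and $\Lambda(\mu_B)$ are real. Two real extensions of the same character differ by a character of order at most $2$, so they agree on $M\langle r\rangle$. It therefore suffices to pass from a real extension $\wt\chi$ of $\chi$ to a real extension of $\mu_B$ without changing $\lambda$ on $Xr$.

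(1) \emph{Reduction to basic $\chi$.} Write $\chi=\pm R_L^X(\hat s\rho)$, let $s'$ be the $\ell'$-part of $s$, and put $L'=C_X(s')$. On $\ell$-regular elements, $\chi$ equals the combination $\pm R_{L'}^X(\hat s'R_L^{L'}\rho)$ of basic characters. Since $\epsilon=1$, the part of $L$ inside the symplectic factor of $L'$ has no unitary factor. So Lemma \ref{lem:odd} gives a constituent of odd multiplicity for each factor of $L'$. Choosing equal labels along the $x$-orbits of factors, we find an $x$-fixed basic character with odd coefficient.

The matrix $(\langle1_{\ell'}\psi,\psi'\rangle)$ on the basic characters of $B$ is equivalent over $\Z$ to the inverse Cartan matrix, so it is invertible over $\Z_{(2)}$. By Lemma \ref{lem:fixed}, $\langle1_{\ell'}\chi,\psi_0\rangle$ is odd for some $x$-fixed basic $\psi_0$. Apply Lemma \ref{lem:parity} with $\Xi=1_{\ell'}\wt\chi$, whose restriction to $X\langle r\rangle$ lies in a single block. Distinct extensions of $\psi_0$ to $X\langle r\rangle$ lie in distinct blocks, by Lemma \ref{lem:dade}(2). So we obtain a real extension of $\psi_0$ with the same $\lambda$ on $Xr$.

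(2) \emph{A chain of Levi subgroups.} For each $x$-stable coordinate take a generator $y$. For each pair of coordinates $\langle y\rangle\neq\langle y^x\rangle$ take $yy^x$ followed by $y^{-1}y^x$. This gives generators $y_1,\dots,y_u$ of $T$ with $y_j^x=y_j^{\pm1}$. Put $M_j=C_X(y_1,\dots,y_j)$.

We may take $s'\in C_X(T)$. Then $C_{M_{j+1}}(s')$ either equals $C_{M_j}(s')$, or arises from it by splitting off a torus of order $Q^{k_\Gamma}-1$ from one factor, or from each of two factors swapped by $x$. Lusztig restriction of unipotent characters in such a factor removes one hook in all possible ways, with coefficients $\pm1$ \cite{BMM}. Removing equal hooks from swapped factors, we obtain $x$-fixed basic characters $\psi_j\in\irr(M_j)$ with $\bl(\psi_j)^X=B$, such that $\psi_u=\mu_B$ and $\psi_{j+1}$ has multiplicity $\pm1$ in ${}^*\!R_{M_{j+1}}^{M_j}\psi_j$.

(3) \emph{One step of the chain.} Write $M,M',\psi,\psi',y$ for $M_j,M_{j+1},\psi_j,\psi_{j+1},y_{j+1}$, and let $\wt\psi$ be a real extension of $\psi$. We use restriction of scalars, as in \cite{Di}. The image of $\langle x\rangle$ in $E$ is generated by a Frobenius map $f$ of the algebraic group $\mathbf X$ such that $f^k$ defines $X$. Let $F(g_1,\dots,g_k)=(fg_k,fg_1,\dots,fg_{k-1})$. Then $X\langle x\rangle=(\mathbf X^k\rtimes C_k)^F$, where $C_k$ permutes the factors.

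Let $\mathbf M\geq\mathbf M'$ be the centralizers in $\mathbf X^k$ corresponding to $M\geq M'$. The element $x$ permutes their $k$ factors cyclically and $x^k\in\mathbf M'$. So $\mathbf M$ has an $x$-stable parabolic subgroup $\mathbf U\rtimes\mathbf M'$. Pairs $(g,v)$ with $v\in M'\langle x\rangle$ and $g\in Mv$ act by $z\mapsto gzv^{-1}$ on
\[\mathbf Y=\{z\in\mathbf M: z^{-1}F(z)\in\mathbf U\}.\]
Let $\mathcal L(g,v)\in\Z$ be the Lefschetz number, and put
\[\Xi(v)=|M|^{-1}\sum_{g\in Mv}\mathcal L(g,v)\wt\psi(g).\]
This is a virtual character of $M'\langle x\rangle$ extending ${}^*\!R_{M'}^M\psi$, and $\Xi^\iota=\zeta_B(\iota)\Xi$. So $\psi'_\Xi$ is a real extension of $\psi'$.

To find its block we adapt an argument of Cabanes and Enguehard \cite{CE99}. Let $v\in M'\langle r\rangle$ be $\ell$-regular. By \cite[Theorem 3.2]{DL}, $\mathcal L(g,yv)$ may be computed on the fixed points of the $\ell$-part $(g_\ell,y)$. For such a point $z$ we have $z^{-1}F(z)\in C_{\mathbf U}(y)=1$. Hence $\mathcal L(g,yv)$ counts the $z\in M$ with $g=zyvz^{-1}$, and $\Xi(yv)=\wt\psi(yv)$.

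By the K\"unneth formula and the disjointness theorem \cite[Theorem 6.2]{DL}, the $\psi$-component of each cohomology group of $\mathbf Y$ involves only basic characters of $M'$. These are trivial on $y$, so $\Xi(v)=\wt\psi(yv)$.

Now let $b$ be a block of $M'\langle r\rangle$ covering $\bl(\psi')$ which does not induce to the block of $\wt\psi|_{M\langle r\rangle}$. By Brauer's second main theorem, the $b$-part of $\Xi|_{M'\langle r\rangle}$ vanishes on $\ell$-regular elements. By Lemma \ref{lem:dade}, restriction maps $\irr(b)$ injectively into $\irr(M')$. Basic characters are linearly independent on $\ell$-regular elements, so the $b$-part is zero. Thus only one extension of $\psi'$ occurs in $\Xi|_{M'\langle r\rangle}$, and it has the same $\lambda$ as $\wt\psi$ on $Xr$. Lemma \ref{lem:parity}(2) completes the proof.
\end{proof}

\begin{proposition}\label{prop:standard}
Every $\chi\in\irr(X)\cup\ibr(X)$ is standard.
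\end{proposition}
\begin{proof}
(1) Let $\chi\in\irr(B)$ and $C=E_\chi$. If $T=1$ then $\chi=\mu_B$, so assume $T\neq1$. Let $\delta$ be the discrepancy between $\lambda_{\Lambda(\chi)}$ and $\lambda^B$. It suffices to show that
\begin{equation}\label{eq:lift}
\delta\text{ is trivial on }E[B]\cap C^{\ell-1}.
\end{equation}
Indeed, $\delta$ then lifts to a character of $C$ of order dividing $\ell-1$. This character is $\cH$-fixed, and we use it to correct $\Lambda(\chi)$.

Let $w\in X\tau$ act as $\tau$ on each linear or unitary factor of $C_X(T)$ and trivially on $X'$. The map $g\mapsto(g^{-1})^w$ inverts $E$. Over $E[B]_{2'}$ it preserves $\Lambda(\chi)$ and the restriction of $\Lambda(\mu_B)$ to the centralizer of $T$, by self-duality. So $\delta=\delta^{-1}$ on $E[B]_{2'}$, and $\delta$ is trivial there. If $\epsilon=-1$, then $C_{\Sigma_b}(Z_b)$ has odd order, hence so does $E[B]$, and we are done.

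(2) Let $\epsilon=1$, and let $c\in C_2$ satisfy $c^{\ell-1}\in E[B]$. Choose $x$ over $c^{(\ell-1)/2}$ stabilizing $(T,\mu_B)$. By Lemma \ref{lem:dade}(1), $x^2$ acts on $T$ as an element of
\[W=N_X(T)_{\mu_B}/C_X(T)=\prod_\Gamma C_{e_\Gamma}\wr S_{w_\Gamma}.\]
So $x$ permutes the $T_\Gamma$ in orbits of length at most $2$. Multiplying $x$ by an element of $W$, we arrange that $x^2$ is trivial on each swapped pair and that $x$ stabilizes each coordinate of the remaining $T_\Gamma$. We then replace $x$ by its $2$-part.

On a stable coordinate, the component of $x$ in $\Sigma_b$ is an $(\ell-1)/2$-th power times an element of $\Sigma_b^\circ$. Its image under $\omega$ therefore has order dividing $2e$, and $e$ is odd. So $x$ acts there as $\pm1$. Now Lemma \ref{lem:descent} gives $\delta(c^{\ell-1})=1$, which proves \eqref{eq:lift}.

(3) Let $\varphi\in\ibr(B)$, and let $P$ be the Sylow $2$-subgroup of $(E\times\cH)_\varphi$. By Lemma \ref{lem:fixed}, some $P$-fixed basic character $\chi$ has odd decomposition number $d_{\chi\varphi}$. Apply Lemma \ref{lem:parity} to the reduction modulo $\ell$ of a standard extension of $\chi$. This gives an extension $\wt\varphi$ to $(E_\varphi)_2$ with $\lambda_{\wt\varphi}=\lambda^B$ and $[\wt\varphi,\alpha]=\zeta_B(\alpha)$ for $\alpha\in P$. Elements $\alpha$ of odd order act trivially on $\irr((E_\varphi)_2)$. On them, both sides are homomorphisms to a $2$-group, hence trivial. On $(E_\varphi)_{2'}$ we take the self-dual extension and argue as in (1).
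\end{proof}

For linear and unitary groups, we always choose standard extensions equivariantly.

\section{Characters of the Normalizers and the Maps}\label{sec:maps}

Let $N\lhd\wh N$ be of the form \eqref{eq:norm}. Suppose we are given sets of irreducible characters $\nu$ of the $N_i$, called \emph{atoms}, with $\wh N_i\times\cH$-equivariant extensions $\wt\nu$ to their stabilizers. Let $\kappa\in\irr(X')$, and let $p$ assign to each atom a partition, with total size $u_i$ over the atoms of $N_i$. Take the canonical extension of $\kappa\otimes\bigotimes\nu^{\otimes|p(\nu)|}$ to its inertia group in $N$, and multiply it by $\bigotimes\chi^{p(\nu)}$ to get $\theta_0$. By Clifford theory, the characters $\theta(\kappa,p)=\ind^N\theta_0$ are the distinct irreducible characters of $N$ lying over products of atoms. The labeling is $\wh N\times\cH$-equivariant.

\begin{lemma}\label{lem:wreath}
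The character $\theta=\theta(\kappa,p)$ has an extension $\wt\theta$ to $\wh N_\theta$ with $[\wt\theta,\alpha]=\zeta_\kappa(\alpha)$ for $\alpha\in(\wh N\times\cH)_\theta$. On the elements of $\wh N_{\theta_0}$ which do not permute the factors, it lies over $\Lambda(\kappa)\otimes\bigotimes\wt\nu^{\otimes|p(\nu)|}$.
\end{lemma}
\begin{proof}
The stabilizer $I$ of $\theta_0$ in $\wh N$ permutes the atoms, preserving $p$. Extend $\kappa\otimes\bigotimes\nu^{\otimes|p(\nu)|}$ to $I$ using $\Lambda(\kappa)$ and tensor induction. Extend the rational character $\bigotimes\chi^{p(\nu)}$ to its stabilizer in $\prod S_{u_i}$, again by tensor induction. The product extends $\theta_0$ to $I$, and we induce it to $\wh N_\theta=NI$. Every ingredient except $\Lambda(\kappa)$ is fixed by $(\wh N\times\cH)_{\theta_0}$.
\end{proof}

\subsection{The Map for Ordinary Characters}

\begin{proposition}\label{prop:Omega}
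There is an $E\times\cH$-equivariant bijection $\chi\mapsto(M,\Omega(\chi))$ from $\irr(X)$ to the $X$-classes of pairs $(M,\theta)$, where $M$ is $e$-split and $\theta\in\irr(N_X(M))$ lies over an $e$-cuspidal character $\mu$. Here $(M,\mu)$ is the cuspidal pair of $\chi$, and $\df(\Omega(\chi))=\df(\chi)$. The local pair $(Z_M,\Omega(\chi))$ belongs to $\bl(\chi)$ and is standard.
\end{proposition}
\begin{proof}
Let $\Delta\subseteq\Gamma$ and $k=k_\Gamma$, and let $\wt\mu_\Delta$ be the standard extension of $\mu_\Delta$. For $0\leq j<e_\Gamma$, induce $\wt\mu_\Delta\omega^j$ from $(\wh N_k)_{\mu_\Delta}$ to $N_k(\wh N_k)_{\mu_\Delta}$. Call the result $\wt\nu_{\Gamma,j}$, and its restriction to $N_k$ the atom $\nu_{\Gamma,j}$. Since $\omega$ is faithful on $\Sigma_0^\circ$, these atoms are exactly the irreducible characters of $N_k$ over $\mu_\Delta$. They have defect $a_\Gamma$. By equivariance, $\wt\nu_{\Gamma,j}$ does not depend on $\Delta$, and $\wt\nu_{\Gamma,j}^{\,\alpha}=\wt\nu_{\Gamma^\alpha,j}$.

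Define $\Omega(\chi)=\theta(\kappa,p)$ with $p(\nu_{\Gamma,j})=\pi_\Gamma^j$. This is an equivariant bijection, and it preserves defects by \eqref{eq:defect}.

Take $\wt\theta$ from Lemma \ref{lem:wreath}, and put $B=\bl(\chi)$. We have $\zeta_\kappa=\zeta_B$. Elements centralizing $Z_M$ do not permute the factors, and their components lie in $\ker\omega$. So over $E[B]$, the function $\lambda_{\wt\theta}$ is that of $\Lambda(\kappa)\otimes\bigotimes\wt\mu_\Delta$. The base pairs of the blocks of the $\mu_\Delta$, together with $\kappa$, form a base pair of $B$. As the $\wt\mu_\Delta$ are standard, it follows that $\lambda_{\wt\theta}=\lambda^B$.
\end{proof}

\subsection{The Map for Weights}

\begin{proposition}\label{prop:weights}
Let $G=Sp_{2n}(q)$. There is an $E\times\cH$-equivariant, block-preserving bijection from the basic characters of $G$ to the $G$-classes of weights. Every weight is standard.
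\end{proposition}
\begin{proof}
(1) We use Section \ref{sec:radical}, taking as atoms the defect-zero characters of the groups $N_i/R_i$. The weights are then the $\theta(\kappa,p)$ with $\kappa$ of defect zero and every $p(\nu)$ an $\ell$-core.

The defect-zero characters $\varsigma$ of $K$ are the $(\ell-1)^h$ products of the Steinberg character with linear characters of $\prod GL_{c_i}(\ell)$. Using the Steinberg character of the conformal symplectic group, each extends to an $\cH$-fixed character $\wt\varsigma$ of $K\rtimes\Sigma_b$ which is trivial on $\ker\omega$. For fixed $d$, the number of triples $(g,\mathbf c,\varsigma)$ is $1+\sum_{i=1}^d(\ell-1)\ell^{i-1}=\ell^d$.

By \eqref{eq:defect}, a defect-zero character of $GL_m^\epsilon(Q_b)/Z_b$ is labeled by a single orbit of $\ell'$-elements, of size $m$ prime to $\ell$. Let $\Gamma$ contain this orbit. The character lies under an atom exactly when its stabilizer in $\Sigma_b^\circ$ has order prime to $\ell$. This means that $(m,b)=(m_\Gamma,b_\Gamma)$, and the stabilizer then has order $e_\Gamma$.

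Let $\phi\in\cH$ induce the $\ell$-th power map on the residue field. Inducing the characters
\[\Lambda(\mu'_\Gamma)^{\phi^d}\omega^j\otimes\wt\varsigma\qquad(0\leq j<e_\Gamma),\]
as in Proposition \ref{prop:Omega}, we obtain all atoms together with equivariant extensions. They are labeled by the tuples $(\Gamma,j,g,\mathbf c,\varsigma)$, and $E\times\cH$ acts only on $\Gamma$.

As in \cite{AF}, encode the partition $\pi_\Gamma^j$ by its $\ell$-core tower, which has $\ell^d$ cores at level $d$. Assign these cores, in a fixed order, to the $\ell^d$ atoms with the given $\Gamma$, $j$, and $d$. This is an equivariant bijection from basic characters to classes of weights.

(2) Let $(R,\theta)$ correspond to a basic character in $B$, and take $\wt\theta$ from Lemma \ref{lem:wreath}. It remains to show that $\lambda_{\wt\theta}=\lambda^B$. On the centralizer of $R$, the character $\wt\theta$ lies over $\Lambda(\kappa)\otimes\bigotimes\Lambda(\mu'_\Gamma)^{\phi^d}$, with one factor for each basic factor of $R$.

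On the support of such a factor take the diagonal group $Z_b^{\ell^d}$, and the character $(\mu'_\Gamma)^{\otimes\ell^d}$ of its centralizer. Together with $\kappa$, these form a base pair $(T,\mu_B)$ of $B$. The group $R$ normalizes it and permutes each set of $\ell^d$ coordinates transitively. Moreover $C_{\wh G}(R)\leq C_{\wh G}(T)$.

For a $G$-class $\cK$, the set $\cK\cap C_{\wh G}(T)$ is a union of $C_G(T)$-classes permuted by $R$. Nontrivial orbits contribute zero to $\lambda^B(\cK)$. A fixed class has $\ell^d$ equal components $\cK_0$ on each support. Intersection with $C_{\wh G}(R)$ matches the fixed classes with the $C_G(R)$-classes in $\cK\cap C_{\wh G}(R)$. The contributions agree, because $\lambda_{\Lambda(\mu'_\Gamma)}(\cK_0)^{\ell^d}$ is the value at $\cK_0$ of the function $\lambda$ of $\Lambda(\mu'_\Gamma)^{\phi^d}$.
\end{proof}

\section{$Sp_{2n}(2^a)$ is Good for the Refined Conjectures}\label{sec:good}

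We now prove Theorem \ref{thm:main}. Let $G=Sp_{2n}(q)$ and $A=G\rtimes\langle F_0\rangle$. For $n\geq3$ we have $A=\aut(G)$, and parts (a), (b), and (c) follow from the next three theorems. The extra automorphism for $n=2$ is treated last.

\begin{theorem}\label{thm:AM}
Let $D\neq1$ be a defect group of a block of $G$. There are an $N_A(D)$-stable subgroup $N$ with $N_G(D)\leq N<G$ and an $N_A(D)\times\cH$-equivariant bijection between the height-zero characters of $G$ and of $N$ in blocks with defect group $D$. Corresponding characters are matched.
\end{theorem}
\begin{proof}
Let $B$ have defect group $D$ and base pair $(T,\mu_B)$ with $T\leq D$. An element $x\in D\setminus T$ permutes the coordinates with a cycle of length at least $3$, so $[T,x,x]\neq1$. Hence $T$ contains every abelian normal subgroup of $D$. So $Z=\Omega_1(T)$ is characteristic in $D$. Put $N=N_G(Z)$, and let $b$ be the Brauer correspondent of $B$ in $N$.

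Let $\chi\in\irr(B)$ have cuspidal pair $(M,\mu)$. If $\Gamma$ has $\ell'$-part $\Gamma'$, then $k_\Gamma=\ell^ik_{\Gamma'}$ and $a_\Gamma=a_{\Gamma'}+i$ for some $i\geq0$, and $\Gamma$ accounts for $\ell^iw_\Gamma$ coordinates of $T$. For $i>0$ we have $a_{\Gamma'}+i<\ell^ia_{\Gamma'}$. So if $\chi$ has height zero, \eqref{eq:defect} forces $i=0$ whenever $w_\Gamma>0$. We may then take $M=C_G(Z)$, and every character in $\bl(\mu)$ is $e$-cuspidal.

The block of $\Omega(\chi)$ induces to $B$ and contains a character of defect $\df(\chi)$. So it has a defect group $D^g$ with $g\in G$. As $Z\lhd D^g$, we get $Z=\Omega_1(T^g)$, so $g\in N$. Thus $\Omega(\chi)$ is a height-zero character of $b$. In particular $b$ covers $\bl(\mu)$, so all of $\irr(b)$ lies in the image of $\Omega$. Propositions \ref{prop:standard} and \ref{prop:Omega} now give the result.
\end{proof}

\begin{theorem}\label{thm:AW}
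There is an $A\times\cH$-equivariant bijection from $\ibr(G)$ to the $G$-classes of weights under which corresponding pairs are matched.
\end{theorem}
\begin{proof}
By \cite{BR}, the irreducible Brauer characters of $G$ are the $\pm R_L^G(\hat s\bigotimes\varphi_\Gamma)$, where $s$ is a semisimple $\ell'$-element, $L=C_G(s)$, and $\varphi_\Gamma$ is an irreducible Brauer character in a unipotent block of $L_\Gamma$. Each $\varphi_\Gamma$ is an integral combination of unipotent characters. So $A\times\cH$ acts on these labels only by permuting the $\Gamma$.

For each type of factor $L_\Gamma$, fix a block-preserving bijection between the possible $\varphi_\Gamma$ and the unipotent characters. This gives an equivariant, block-preserving bijection from $\ibr(G)$ to the basic characters. Now apply Propositions \ref{prop:standard} and \ref{prop:weights}.
\end{proof}

Let $\mathcal C^d(B)_+$ and $\mathcal C^d(B)_-$ be the sets of local pairs $(\sigma,\theta)$ belonging to $B$ in which $\theta\in\irr(G_\sigma)$ has defect $d$ and $\sigma$ is a chain $1=P_0<\dots<P_m$ of elementary abelian $\ell$-subgroups, with $m$ even and odd respectively. By \cite{KR} and \cite[Section 6]{Sp17}, such chains suffice for the inductive condition.

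\begin{theorem}\label{thm:dade}
For each block $B$ of positive defect and each $d$, there is an $(A\times\cH)_B$-equivariant bijection $\mathcal C^d(B)_+/G\to\mathcal C^d(B)_-/G$ under which corresponding pairs are matched.
\end{theorem}
\begin{proof}
(1) The map $P\mapsto\overline P=Z_{C_G(P)}$ is an equivariant closure operator on elementary abelian $\ell$-subgroups. If $\sigma$ has a non-closed term, let $P$ be the largest one, and insert or delete $\overline P$. This changes the parity of the length and preserves $A_\sigma$. So we need only consider chains of closed subgroups, which correspond to descending chains of $e$-split subgroups.

(2) Let $\sigma$ be such a chain with last term $Z_L$. Let $\chi\in\irr(L)$ be a character which is not $e$-cuspidal. Proposition \ref{prop:Omega}, applied to each factor of $L$, gives an $e$-split subgroup $M<L$ and $\chi'\in\irr(N_L(M))$. Let $\sigma'$ be $\sigma$ followed by $Z_M$. By equivariance,
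\[(A_\sigma\times\cH)_\chi=L\,(A_{\sigma'}\times\cH)_{\chi'}.\]
Apply tensor induction to the standard extensions on the factors. We get extensions $\wt\chi$ to $(A_\sigma)_\chi$ and $\wt\chi'$ to $(A_{\sigma'})_{\chi'}$ with $[\wt\chi,\alpha]=[\wt\chi',\alpha]$, and these linear characters are trivial on elements of $G$. For $\eta\in\irr((G_\sigma)_\chi/L)$, we pair
\[\theta=\ind^{G_\sigma}(\wt\chi\eta)\qquad\text{with}\qquad\theta'=\ind^{G_{\sigma'}}(\wt\chi'\eta).\]
Both have defect $\df(\chi)+\df(\eta)$.

By Clifford theory and Proposition \ref{prop:Omega}, this is an equivariant bijection on $G$-orbits. It goes from the pairs whose character does not lie over an $e$-cuspidal character of the smallest Levi subgroup to the pairs with nontrivial chain whose character does. It changes the length by one. The only pairs left over are the defect-zero characters of $G$.

(3) As $A/G$ is cyclic, $\eta$ has an extension $\wt\eta$ to its stabilizer in $(A_\sigma)_\chi/L$. Then $\wt\theta=\ind(\wt\chi\wt\eta)$ and $\wt\theta'=\ind(\wt\chi'\wt\eta)$ extend $\theta$ and $\theta'$ to their stabilizers. For $\alpha$ fixing $\sigma'$, $\chi'$, and $\eta$, we have
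\[[\wt\theta,\alpha]=[\wt\chi,\alpha][\wt\eta,\alpha]=[\wt\theta',\alpha].\]

Let $\theta$ belong to $B$, and let $\cK$ be a $G$-class over $E[B]$. Then $\cK\cap C_A(Z_L)$ lies in a single coset $Lx$. Here $x$ fixes $\chi$ by Lemma \ref{lem:dade}, and it centralizes $G_\sigma/L$, so it acts as a scalar in $\wt\eta$. Thus $\lambda_{\wt\theta}(\cK)$ and $\lambda_{\wt\theta'}(\cK)$ are this scalar times the values of $\lambda_{\wt\chi}$ and $\lambda_{\wt\chi'}$ on $\cK\cap Lx$. The element $x$ does not permute the factors of $L$, so $\cK\cap Lx$ is a union of products of classes of the factors. On each factor both extensions are standard, so the values agree. The trivial coset shows that $\theta'$ belongs to $B$, and hence $\lambda_{\wt\theta}=\lambda_{\wt\theta'}$.
\end{proof}

\begin{theorem}\label{thm:Sp4}
For $G=Sp_4(q)$ with $q\geq4$, Theorems \ref{thm:AM}, \ref{thm:AW}, and \ref{thm:dade} hold with $\aut(G)$ in place of $A$.
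\end{theorem}
\begin{proof}
(1) Now $\aut(G)=G\rtimes E$ with $E=\langle\gamma\rangle$ and $\gamma^2=F_0$. We may assume that $\ell$ divides $|G|$. Let $S$ be the $e$-split torus, which is $C_{q-\epsilon}^2$ if $e=1$ and $C_{q^2+1}$ if $e=2$. Then $T=S_\ell$ is a Sylow subgroup of $G$, and $W=N_G(S)/S$ is dihedral of order $8$ or cyclic of order $4$.

The automorphism $\gamma$ commutes with Lusztig induction, so it respects cuspidal pairs. If $e=1$, it swaps the two other classes of proper $e$-split subgroups, and also the two classes of reflections in $W$. Consider the characters, weights, and chains attached to one of these subgroups, or to a pair $(S,\mu)$ with $|W_\mu|=2$. Their stabilizers lie in $A\times\cH$. So we keep our maps on one class and transport them by $\gamma$ to the other.

The pairs $(S,\mu)$ with $\mu=1$ or $W_\mu=1$ remain. On the odd part of $E$ we use self-dual extensions of the characters of $G$, as in Proposition \ref{prop:standard}. On the $2$-part we must find invariant extensions satisfying \eqref{eq:lift}. That condition is automatic if $\epsilon=-1$, since $C^{\ell-1}\leq\langle F_0\rangle$ and $E[B]\cap\langle F_0\rangle$ has odd order. Brauer characters are then handled as in part (3) of the proof of Proposition \ref{prop:standard}. Here we note that each block in question either has a single Brauer character, or is principal. In the latter case $A\times\cH$ fixes all Brauer and basic characters, and $\gamma$ fixes equally many of each.

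(2) Let $\mu=1$. The $\gamma$-stable characters of $W$ are the powers of its Brauer character on $\Omega_1(T)$ if $e=2$. If $e=1$, they are this Brauer character, its determinant, and the trivial character. All have $\cH$-fixed extensions which are trivial on the centralizer of $T$, and so lie in the principal block. If $e=1$, then $\gamma$ swaps the two other characters of $W$, and we pair them with the two unipotent characters that $\gamma$ swaps.

The $\gamma$-stable unipotent characters in the principal block are $1$, $\mathrm{St}$, the character $\rho_+$ of degree $q(q+1)^2/2$ if $\ell\nmid q+1$, and the cuspidal character $\rho_1$ if $\ell\nmid q-1$.

On the permutation module on flags, $\gamma$ swaps the Hecke generators $T_s$ and $T_t$. This gives a rational extension of $\mathrm{St}$. On the $\rho_+$-component, $v=(T_s+T_t-q+1)/\sqrt{2q}$ is an involution conjugating $T_s$ to $T_t$. So $\gamma v$ defines an extension of $\rho_+$ with values in $\Q$ on $A$ and in $\sqrt{2q}\,\Q$ outside $A$. If $\ell\mid q^2+1$, it is $\cH$-fixed because $2q\equiv(q+1)^2$. If $\ell\mid q-1$, let $\xi\in\Q_\ell$ be the root of unity congruent to $2$. We multiply the extension by the character $\gamma\mapsto\sqrt\xi$, which makes it $\cH$-fixed.

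To check \eqref{eq:lift} for $\ell\mid q-1$, let $r$ be the Frobenius map generating $E[B]_2\cap\langle F_0\rangle$, with fixed field $\F_{q_0}$. Then $q_0\equiv\pm1\pmod\ell$ and the $G$-class of $r$ has size prime to $\ell$. So the discrepancy with the principal block at $r$ is $\wt\chi(r)/\chi(1)$ modulo $\ell$. By Shintani descent \cite{DM85}, the values at $r$ before twisting are the fake degrees $q_0^4$ and $q_0+q_0^3$. The twist multiplies the latter by a root of unity congruent to $q_0$. Both ratios are therefore $1$.

For $\rho_1$, view the Coxeter variety as the set of pairs of Borel subgroups $(B_0,B_1)$ with $(B_0,B_1)$ in relative position $s$ and $(B_1,FB_0)$ in position $t$. The map $g\colon(B_0,B_1)\mapsto(\gamma B_1,\gamma FB_0)$ induces $\gamma$ on $G$ and satisfies $g^{2a}=F^{a+1}$. The character $\rho_1$ occurs once in the $\Q_\ell$-cohomology, with Frobenius eigenvalue $-q$ \cite{Lu78}. So it extends to $E_2$ over $\Q_\ell$ provided that $(-q)^{a+1}$ is a $2a_2$-th power modulo $\ell$. This is clear if $a$ is odd or $\ell\mid q+1$. Otherwise $\ell\mid q^2+1$ and $\ell\equiv1\pmod8$. Then $2$ is a square modulo $\ell$, so $q$ and $-q\equiv q^3$ are such powers.

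(3) Let $W_\mu=1$, so that $\chi=\pm R_S^G\mu$ is paired with $\ind_S^{N_G(S)}\mu$. We may assume that their stabilizer is not contained in $A\times\cH$. Since $\langle1_2,\chi\rangle=\pm1/|S|$, Lemma \ref{lem:parity} with $\Xi=1_2$ gives an invariant, $\iota$-fixed extension of $\chi$ on the $2$-part. Locally, we induce the unique extension of $\mu$ of odd order on the $2$-part, and take the self-dual extension on the odd part.

It remains to check \eqref{eq:lift} for $\epsilon=1$. Let $x$ be a $2$-element fixing $(S,\mu)$ with $x^2$ over $E[B]$. By our assumption, the $\ell'$-part $\mu'$ of $\mu$ is trivial or satisfies $W_{\mu'}=1$. If $\mu'=1$, then $\langle1_{\ell'}\chi,1\rangle=1/|T|$ is odd. As in step (1) of Lemma \ref{lem:descent}, both extensions then give the principal block of $G\langle x^2\rangle$. If $W_{\mu'}=1$, then $x^2$ centralizes $T$ by Lemma \ref{lem:dade}(1), and for $x\in A$ the proof of Lemma \ref{lem:descent} applies unchanged. For $x\notin A$, an eigenvector $y\in\Omega_1(T)$ of $x$ has an $x$-stable centralizer, which must be $S$. So a single application of step (3) of that proof suffices, with $f$ a power of $\gamma$.
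\end{proof}

Together with the discussion after Definition \ref{def:matched}, Theorems \ref{thm:AM}--\ref{thm:Sp4} prove Theorem \ref{thm:main}.

\end{document}
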